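# Mixing versus strong convergence in a nonlocal advection system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu and Magal proved that, for two segregated populations with equal carrying capacity $r$, the total density in a nonlocal advection system converges to a Young measure $(1-\theta)\delta_0+\theta\delta_r$, with $\theta\in[0,1]$ undetermined. We extend this to any number of overlapping populations, and prove weak convergence of the total density for unequal capacities. For every admissible $C^4$ kernel, in every dimension, we show that the values of $\theta$ attained by nonzero data are exactly those in $(0,1]$, even for $C^\infty$ data. So strong convergence is false in general. We give sufficient conditions for it, with a sharp rate for patch data. Finally, we disprove the coexistence and exclusion principles proposed by Fu and Magal and prove corrected versions.

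## 1. Introduction

On $\mathbb T^N=\mathbb R^N/\mathbb Z^N$ consider
$$\partial_tu_i+\operatorname{div}(u_iv)=u_ih_i(u),\qquad u=u_1+\dots+u_n,\qquad v=-\nabla K*u, \tag{1}$$
with data $0\le u_i^0\in L^\infty$ and $u^0=\sum u_i^0\not\equiv0$. We always assume:

* **(K)** $K\in C^3(\mathbb T^N;\mathbb R)$ and $\hat K(k)>0$ for $k\ne0$.
* **(H)** $h_i\in C^1[0,\infty)$ is positive on $[0,r_i)$ and negative on $(r_i,\infty)$ for some $r_i>0$, and $\limsup_{s\to\infty}h_i(s)<0$.

Sometimes we add **(H′)**: $h_i'(r_i)<0$. This is automatic if $sh_i(s)$ is concave.

Data are *segregated* if $u_i^0u_j^0=0$ for $i\neq j$. The arrow $\rightharpoonup$ denotes weak-$*$ convergence in $L^\infty$. We say $\delta_{u(t)}\to\mu$ *narrowly* if $f(u(t))\rightharpoonup\int f\,d\mu$ for every continuous $f$.

### Known results

Ducrot and Magal [1] studied one species using an entropy and Young measures. Fu and Magal [3, Theorem 5.1] proved the following, up to a rescaling of the period. Let $n=2$ and $r_1=r_2=r$, let the data be segregated, let $sh_i(s)$ be concave, and let $K\in C^m$ with $m\ge(N+5)/2$. Then
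$$\delta_{u(t)}\to(E_\infty/r-1)\,\delta_0+(2-E_\infty/r)\,\delta_r\quad\text{narrowly},$$
where $E_\infty\in[r,2r]$ is the limit of their entropy. They determine it only when $\operatorname{ess\,inf}u^0>0$, in which case $u\to r$ uniformly [3, Corollary 4.12].

On numerical evidence, [3, Section 6] proposes two principles: both species persist if $r_1=r_2$, and species 1 excludes species 2 if $r_1>r_2$.

Ducrot and Manceau [2] later proved strong convergence for one species in one dimension, for a large class of data. I know [2] only through its abstract, and I claim no priority for the case $n=N=1$ of Theorem 3.

### New results

**Theorem 1 (arbitrary data and capacities).** The solution is bounded, and there is a constant $c\in(0,\max r_i]$ such that
$$u(t)\rightharpoonup c,\qquad \sum_i\int u_i\,|u-r_i|\to0\qquad(t\to\infty).$$
If all $r_i=r$, then $\delta_{u(t)}\to(1-c/r)\delta_0+(c/r)\delta_r$ narrowly. In particular $\|u(t)-r\|_1\to r-c$.

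In the setting of [3], $E_\infty=2r-c$. Thus Theorem 1 removes segregation, concavity and dimension-dependent smoothness, and it excludes $E_\infty=2r$. Our main result shows that no other value can be excluded.

**Theorem 2 (every limit occurs).** Let $N\ge1$, $n=2$, $r_1\ge r_2$ and $K\in C^4$, and assume (H′).

(a) For each $c\in(0,r_1)$ there are $C^\infty$ data with $u_2^0=0$ and $u(t)\rightharpoonup c$.

(b) For each $c\in(0,r_2)$ there are segregated $C^\infty$ data with $u(t)\rightharpoonup c$, and times $t_j\to\infty$, such that
$$(u_1,u_2)(t_{2j+1})\rightharpoonup(c,0),\qquad (u_1,u_2)(t_{2j})\rightharpoonup(0,c).$$

(c) For each $c\in(r_2,r_1)$ there is a set $P$ such that the data $(r_11_P,\,r_21_{P^c})$ give
$$u_1\rightharpoonup r_1\frac{c-r_2}{r_1-r_2},\qquad u_2\rightharpoonup r_2\frac{r_1-c}{r_1-r_2}.$$

This has the following consequences.

* For $C^4$ kernels, such as the periodized Gaussian used in [3], the range of $E_\infty$ over nonzero data is exactly $[r,2r)$.
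* Even for one species and smooth data, an orbit can have no limit point in $L^1$ as $t\to\infty$. Some restriction on the data in [2] is therefore necessary.
* The mass of an individual species need not converge.
* In (b), the two subsequences give the Young measures $(1-c/r_i)\delta_0+(c/r_i)\delta_{r_i}$, $i=1,2$. So the Young measure converges for all data *if and only if* $r_1=r_2$.
* By (c), the lemma "Segregation at $t=\infty$" in the arXiv version of [3] fails for $r_1\ne r_2$.

For $N=1$, call segregated data *patch data* if each $\{u_i^0>0\}$ is a finite union of arcs on which $u_i^0$ is bounded away from zero.

**Theorem 3 (strong convergence).**

(a) Let all $r_i=r$ and $N\geq 1$. Suppose that $|\{u^0\le s\}|\le e^{-\alpha\sqrt{\ln(1/s)}}$ for some $\alpha>0$ along a sequence $s\to0$. Then $u(t)\to r$ in $L^1$.

(b) Let all $r_i=r$ and $N=1$. Suppose there is $m$ such that, for all $i$ and all small $s>0$, the set $\{u_i^0>s\}$ is a union of at most $m$ arcs. Then $u(t)\to r$ in $L^1$.

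(c) Assume (H′). For patch data, $u(t)\to r_j$ in $L^1$ for some $j$. If all $r_i=r$ and $|\{u^0=0\}|>0$, then
$$\frac1{Ct}\le\|u(t)-r\|_1\le \frac Ct\qquad(t\ge1).$$

Part (a) applies whenever some negative power of $u^0$ is integrable. Part (b) covers all piecewise monotone data, however flatly they vanish.

**Theorem 4 (competition).** Let $n=2$ and assume (H′).

(a) *Both principles fail.* Let $N=1$, with $r_1,r_2$ arbitrary. There is $\varepsilon>0$ with the following property. Let $I$ be an arc with $0<|I|\le\varepsilon$, let $P\subset I$ be measurable with $r_1|P|\le r_2|I|/4$, and let $\|f_i-r_i\|_\infty\le\varepsilon$. Then the data $(f_11_P,\,f_21_{I^c})$ give $(u_1,u_2)\to(0,r_2)$ in $L^1$.

(b) *Coexistence without vacuum.* If $r_1=r_2$ and $\operatorname{ess\,inf}u^0>0$, then each $u_i(t)$ converges in $L^1$. The limit is nonzero if $u_i^0\not\equiv0$.

(c) *Exclusion without vacuum.* Let $r_1>r_2$, and let the data be segregated with $\operatorname{ess\,inf}u^0>0$ and $u_1^0\not\equiv0$. Then $\lim\int u_1>0$. If they are also patch data, then $(u_1,u_2)\to(r_1,0)$ in $L^1$.

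By Theorems 4(a) and 2(c), the last statement becomes false if either the absence of vacuum or the patch hypothesis is dropped.

The use of characteristics and of a logarithmic entropy comes from [1, 3]. We also use the bounded distortion argument familiar from one-dimensional dynamics.

## 2. Proof of Theorem 1

Put $A=-\Delta K$ and $a_k=\hat A(k)=4\pi^2|k|^2\hat K(k)$. Since $a_k\ge0$, Fejér's theorem gives $\sum a_k=A(0)<\infty$. Set
$$g=\operatorname{div}v=A*u,\qquad \beta(t)=\sum_ka_k|\hat u(t,k)|.$$
Then $|v|$, $|\nabla v|$ and $|g|$ are all at most $\beta$.

Let $X_t$ be the flow of $v$, and put $J=\det DX_t$, $w_i(t,y)=u_i(t,X_t(y))$ and $w=\sum w_i$. As in [3, Section 2], solutions are understood along characteristics:
$$\dot X=v(t,X),\qquad\dot J=g(t,X)J,\qquad \dot w_i=w_i\big(h_i(w)-g(t,X)\big). \tag{2}$$
Here $v(t,x)=-\int\nabla K(x-X_t(y))\,wJ\,dy$. For $K\in C^3$ this is a locally Lipschitz ODE for $(X-\mathrm{id},w_1,\dots,w_n)$ in $C^1\times(L^\infty)^n$. The bound $\int u\le e^{Ct}\int u^0$ controls $\|v\|_{C^1}$, so the unique solution is global. Each $w_i(\cdot,y)$ is either always positive or identically zero.

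**Entropy.** Let $\mathbf u=(u_1,\dots,u_n)$ and define
$$G(\mathbf u)=\sum_iu_i\Big(\ln\frac u{r_i}-1\Big),\qquad G(0)=0,\qquad \mathcal E(t)=\int G(\mathbf u).$$
We have $\partial_iG=\ln(u/r_i)$ and $\sum u_i\partial_iG-G=u$. Differentiating $G(\mathbf w)J$ by (2) gives
$$\mathcal E'=-D-R,\qquad D=\int ug=\sum_k a_k|\hat u(k)|^2,\qquad R=\int\sum_iu_i\Big|h_i(u)\ln\frac u{r_i}\Big|. \tag{3}$$
Also $G\ge-\max r_i$, and $\beta^2\le A(0)D$ by Cauchy–Schwarz. Hence
$$\int_0^\infty(D+R+\beta^2)\,dt<\infty,\qquad\text{and so}\qquad \int_0^t\beta=o(\sqrt t). \tag{4}$$

**Boundedness.** Choose $M_0,\eta_0>0$ with all $h_i\le-\eta_0$ on $[M_0,\infty)$. While $w\ge M_0$,
$$\partial_t\ln w\le\beta-\eta_0\le\beta^2/(4\eta_0).$$
By (4), $u$ is bounded.

**Convergence.** We use the fact that an integrable, uniformly continuous function of $t$ tends to zero. For $k\ne0$, $\hat u(t,k)$ is Lipschitz and square integrable in $t$, so it tends to zero. Thus $u-\int u\rightharpoonup0$, and $\beta\to0$ by dominated convergence.

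By (2), $t\mapsto\int F(\mathbf u)$ is Lipschitz for $F\in C^1$. By approximation, it is uniformly continuous for continuous $F$. Hence $R\to0$.

The integrand $\mathcal R$ of $R$ vanishes exactly on $Z=\{\mathbf u:u_i(u-r_i)=0\text{ for all }i\}$. A continuous $F$ vanishing on $Z$ satisfies $|F|\le\varepsilon+C_\varepsilon\mathcal R$ on bounded sets, so $\int|F(\mathbf u)|\to0$. We apply this three times.

* $F=G+u$ gives $\int u\to c:=-\lim\mathcal E\le\max r_i$.
* $F=\sum u_i|u-r_i|$ gives the second limit in the theorem.
* If all $r_i=r$, then $F=f(u)-f(0)-(f(r)-f(0))u/r$ gives the narrow convergence.

**Positivity of $c$.** For this paragraph, order the species so that $r_1\le\dots\le r_n$, and put $W_i=w_1+\dots+w_i$. Let $\varepsilon=1/(4n)$. When $W_i\ge(1+\varepsilon)r_i$, all $h_j(w)$ with $j\le i$ lie below a fixed negative constant. Since $\beta\to0$, it follows that $W_i\le(1+\varepsilon)r_i$ for large $t$, uniformly in $y$.

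Where $w>0$, put $p_i=w_i/w$, $s_i=W_i/w$ and $s_0=0$. Using $\int_0^1\ln(1/s)\,ds=1$ and $\ln(s_i/s)\ge s_i-s$ for $0<s\le s_i$, we get
$$\frac Gw\le\varepsilon+\sum_{p_i>0}p_i\ln\frac1{s_i}-1=\varepsilon-\sum_i\int_{s_{i-1}}^{s_i}\ln\frac{s_i}s\,ds\le\varepsilon-\frac12\sum_ip_i^2\le-\frac1{4n}.$$
So $\mathcal E(t)<0$ for large $t$. Since $\mathcal E$ is nonincreasing, $c>0$. ∎

## 3. Proof of Theorem 2

The idea is that a small gap closes only at rate $1/t$, so the velocity it creates is not integrable in time. This velocity sweeps everything into the gap, except the opposite point, whose neighbourhood is magnified forever. Near that point we place ever finer patches of mean density $c$.

### Step 1. Reduction to a weak, nearly sinusoidal kernel

Write $h_i(s)=\mu_i(s)(1-s/r_i)$. By (H′), there is $\lambda\in(0,1]$ with $\mu_i\ge2\lambda$ on $[0,2r_i]$.

Since $K\in C^4$, we have $j^2a_{je_1}\to0$, where $e_1=(1,0,\dots,0)$. Let $\nu$ maximize $j^2a_{je_1}$ over $j\ge j_0$. Put $b_j=a_{j\nu e_1}$ and $b=b_1$. For $j_0$ large,
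$$0<b_j\le b/j^2,\qquad r_1b\le10^{-4}\lambda. \tag{5}$$

Functions $U_i(t,\nu x_1)$ solve (1) exactly when the $U_i$ solve the one-dimensional system with $A$ replaced by $2\sum_{j\ge1}b_j\cos2\pi jx$. This function is $C^2$, being a rescaled average of translates of $A$. We work with the one-dimensional system from now on and keep the notation $u_i$, $A$.

By (5), $\|A\|_\infty\le4b$. On $[0,\frac12]$ let $\tau(x)=\min(x,\frac12-x)$. Since $|\sin j\theta|\le j\sin\theta$ on $[0,\pi]$,
$$B(x):=\int_0^xA=\sum_j\frac{b_j\sin2\pi jx}{\pi j}\ge\frac b\pi\Big(2-\frac{\pi^2}6\Big)\sin2\pi x\ge\frac25\,b\,\tau(x). \tag{6}$$
Set
$$\kappa=\frac{\|A\|_\infty+\|A'\|_\infty+\|A''\|_\infty}{b}\ge1,\qquad \ell_0=\frac1{20\kappa},\qquad Q=\lceil6\kappa\rceil .$$

### Step 2. The data

In (a) and (b), the *background* is vacuum and we put $r_0=0$. In (c), it is species 2 and we put $r_0=r_2$. Let $q=c-r_0>0$ and $\gamma=qb\le10^{-4}\lambda$.

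Take a sequence $i(k)\in\{1,2\}$, $k\ge0$, with $r_{i(k)}>c$. In (a) and (c), $i(k)\equiv1$. In (b) it is chosen in Step 6.

The data are even, and we describe them on $[0,\frac12]$. Let
$$y_k=\tfrac12-2^{-k}(\tfrac12-\ell_0),\qquad I_k=[y_k,y_{k+1}].$$
Divide $I_k$ into $M2^{Qk}$ equal cells, where $M$ is a large integer. In the middle of each cell, place an open interval (a *patch*) of relative length $q/(r_{i(k)}-r_0)$, occupied by species $i(k)$. Everything else, including $[0,\ell_0]$, is background.

Let $\rho=r_{i(k)}$ on the patches in $I_k$, and $\rho=r_0$ on the background. Then $\rho$ has mean $c$ on each cell.

Put $u^0=\phi\rho$. In (c), $\phi\equiv1$. In (a) and (b), $\phi$ is a cutoff with $0<\phi\le1$ on the patches. We claim that, for any $M$ and $i(\cdot)$, it can be chosen so that $u_i^0\in C^\infty$ and
$$\Theta:=\int_{\{\rho>0,\ \phi<1\}}(1+|\ln\phi|)^{19}\,dy$$
is arbitrarily small.

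Fix a smooth nondecreasing $\zeta$ with $\zeta=0$ on $(-\infty,0]$, $\zeta(s)=e^{-\ln^2s}$ for small $s>0$, and $\zeta=1$ on $[1,\infty)$. On a patch $(\alpha,\alpha')$ let
$$\phi(y)=\zeta\Big(\frac{y-\alpha}\varepsilon\Big)\zeta\Big(\frac{\alpha'-y}\varepsilon\Big),\qquad \xi(y)=\min(y-\alpha,\alpha'-y).$$
For fixed $\varepsilon\le1$, the function $\phi$ and each of its derivatives are $O(\xi^p)$ for every $p$, uniformly over the patches. So the extensions by zero are $C^\infty$.

Moreover, $|\ln\phi|\le C(1+\ln^2\xi)$ independently of $\varepsilon$. The patches in $I_k$ have length comparable to $M^{-1}2^{-(Q+1)k}$, so
$$\int_{\text{patches}}(1+\ln^2\xi)^{19}\le C_M\sum_k2^{-k}(1+k)^{38}<\infty .$$
Since $\phi=1$ where $\xi\ge\varepsilon$, dominated convergence gives $\Theta\to0$ as $\varepsilon\to0$. This proves the claim.

### Step 3. The bootstrap

By uniqueness the solution is even, so $v(t,0)=v(t,\frac12)=0$. Define
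$$\sigma(t)=\rho\circ X_t^{-1},\qquad \ell(t)=X_t(\ell_0),\qquad \Gamma(t)=\sup_{\ell\le x\le1/2}\Big|\int_\ell^x(\sigma-c)\Big|.$$
We will show that, for $M$ large and $\Theta$ small,
$$\ell\le2\ell_0,\qquad \Gamma\le\frac{q\ell}{20\kappa},\qquad \|u-\sigma\|_1\le\frac{q\ell}{40} \tag{7}$$
for all $t\geq 0$.

These quantities are continuous in $t$. The inequalities are strict at $t=0$, because $\Gamma(0)\le r_1/M$ and $\|u^0-\rho\|_1\le r_1\Theta$. It therefore suffices to assume (7) on $[0,T]$ and deduce strict inequalities there. Below, constants $C$ do not depend on $T$, $M$, $\phi$ or $i(\cdot)$.

Let $\psi=(\sigma-c)1_{\{\ell\le|x|\le1/2\}}$. Since $\int A=0$,
$$g=-q\,A*1_{[-\ell,\ell]}+A*\psi+A*(u-\sigma).$$
We estimate the three terms.

* The first differs from $-2q\ell A$ by at most $q\kappa b\ell^2\le\gamma\ell/10$.
* Integration by parts bounds both $|A*\psi|$ and $|A'*\psi|$ by $2\kappa b\Gamma\le\gamma\ell/10$.
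* The third is at most $4b\|u-\sigma\|_1\le\gamma\ell/10$ in absolute value.

Using also $\|A'\|_\infty\le\kappa b$, we obtain
$$|g+2q\ell A|\le\tfrac3{10}\gamma\ell,\qquad |g|\le9\gamma\ell,\qquad |\partial_xg|\le3\kappa\gamma\ell. \tag{8}$$
Both $v$ and $B$ vanish at $0$ and at $\frac12$. Integrating (8) from the nearer endpoint and using (6) gives
$$-9\gamma\ell\,\tau(x)\le v(t,x)\le-\tfrac12\gamma\ell\,\tau(x)\qquad(0\le x\le\tfrac12). \tag{9}$$
In particular, $-9\gamma\ell^2\le\dot\ell\le-\frac12\gamma\ell^2$. It follows that
$$\frac{\ell_0}{1+t}\le\ell\le\frac{\ell_0}{1+\gamma\ell_0t/2},\qquad \int_0^t\gamma\ell^2\le2\ell_0,\qquad J\le\Big(\frac{\ell_0}\ell\Big)^{18}\le(1+t)^{18}. \tag{10}$$
This improves the first inequality in (7).

### Step 4. Control of the oscillations

Fix $y\in[\ell_0,\frac12)$. Since $\tau(x)\ge x(1-2x)$, (9) gives
$$\int_0^t\gamma\ell(s)X_s(y)\,ds\le\int_0^y\frac{2\,dx}{1-2x}=\ln\frac1{1-2y}.$$
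By (2) and (8), the oscillation of $\ln J(t,\cdot)$ on $[0,y]$ is therefore at most $3\kappa\ln\frac1{1-2y}$. The mean of $J$ on $[0,\ell_0]$ is $\ell/\ell_0$. Hence, using (10),
$$J(t,y)\le\frac{\ell(t)}{\ell_0}(1-2y)^{-3\kappa},\qquad |\partial_y\ln J|\le\int_0^t3\kappa\gamma\ell J\,ds\le6\kappa(1-2y)^{-3\kappa}.$$
On $I_k$ we have $1-2y\ge2^{-k-2}$, so $J+|\partial_yJ|\le C2^{Qk}\ell(t)$ there.

The primitive $F(y)=\int_{\ell_0}^y(\rho-c)$ vanishes at the endpoints of every cell. So $|F|\le r_1M^{-1}2^{-Qk}$ on $I_k$. Therefore
$$\Big|\int_{\ell}^{X_t(y)}(\sigma-c)\Big|=\Big|F(y)J(t,y)-\int_{\ell_0}^yF\,\partial_yJ\Big|\le\frac{C\ell(t)}M .$$
For $M$ large, $\Gamma\le q\ell/(40\kappa)$. This improves the second inequality in (7).

### Step 5. Control of the reaction

Consider a characteristic occupied by species $i$, so that $\rho=r_i$ and $0<w(0)\le r_i$. Since $|g|\le\lambda/2$ and $h_i(2r_i)\le-2\lambda$, we have $w\le2r_i$. The variable $z=r_i/w-1$ satisfies
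$$\dot z=-(\mu_i(w)-g)z+g,\qquad \mu_i(w)-g\ge\lambda .$$
Also $\ell(s)\le\ell(t)e^{\lambda(t-s)/2}$ for $s\le t$. Thus (8) gives
$$|z(t)|\le(\phi^{-1}-1)e^{-\lambda t}+18\gamma\ell(t)/\lambda .$$
We have $|w-\rho|\le2r_1\min(1,|z|)$, and
$$(1+t)^{19}\min(1,\phi^{-1}e^{-\lambda t})\le C(1+|\ln\phi|)^{19}.$$
Using (10) and then (5), we conclude that
$$\|u-\sigma\|_1=\int|w-\rho|J\,dy\le\frac{36r_1b}\lambda\,q\ell+C\Theta\ell\le\frac{q\ell}{80}$$
for $\Theta$ small. This improves the third inequality. Hence (7)–(10) hold for all time.

### Step 6. Conclusion

By (10), $\ell\to0$. By (7), $\sigma\rightharpoonup c$ and $\|u-\sigma\|_1\to0$. Thus $u\rightharpoonup c$, which proves (a).

In (c), $\sigma$ takes only the values $r_1$ and $r_2$. So $1_{\{\sigma=r_1\}}\rightharpoonup(c-r_2)/(r_1-r_2)$, which gives the stated limits.

For (b), estimates (9) and (10) show that, for $0\le y<\frac12$ and *every* sequence $i(\cdot)$,
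$$X_t(y)\le(1+t)^{-\gamma\ell_0(1-2y)/2},\qquad \tfrac12-X_t(y)\le e^t(\tfrac12-y).$$
So, before fixing $i(\cdot)$, we can choose inductively $0=k_1<k_2<\cdots$ and $t_j\to\infty$ such that
$$X_{t_j}(y_{k_j})\le1/j,\qquad X_{t_j}(y_{k_{j+1}})\ge\tfrac12-1/j .$$
For $k_j\le k<k_{j+1}$, put $i(k)=1$ if $j$ is odd and $i(k)=2$ if $j$ is even. At time $t_j$, the other species occupies a set of measure at most $4/j$. Since $u$ is bounded and $u\rightharpoonup c$, (b) follows. ∎

## 4. Proof of Theorem 3

Let $\varepsilon_0=\frac12\min r_i$ and $2\eta=\min_i\min_{[0,\varepsilon_0]}h_i>0$. While $0<w\le\varepsilon_0$,
$$\partial_t\ln w\ge2\eta-\beta\ge\eta-\beta^2/(4\eta).$$
By (4),
$$w\le\varepsilon_0\text{ on }[s,t]\quad\Longrightarrow\quad w(s)\le Ce^{-\eta(t-s)}w(t). \tag{11}$$

Let $\Omega_t=\{y:w(t,y)\ge\varepsilon_0\}$. We claim that, for large $t$,
$$y\notin\Omega_t\quad\Longrightarrow\quad w(s,y)<\varepsilon_0\ \text{ for all }s\le t. \tag{12}$$
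Otherwise, let $s<t$ be the last time at which $w=\varepsilon_0$. By (11), $t-s\le C$. So $s$ is large, $\beta(s)<2\eta$, and $\dot w(s)>0$. This is a contradiction.

**Proof of (a).** By (11), (12) and (4),
$$|\{u(t)<\varepsilon_0\}|\le e^{o(\sqrt t)}\,|\{u^0\le Ce^{-\eta t}\}|.$$
By hypothesis, the right side tends to zero along a sequence of times. So the limit in Theorem 1 has no atom at $0$, and $c=r$.

**Proof of (b).** Theorem 1 gives $\int u|u-r|\to0$. Hence
$$\|u(t)-r1_{X_t(\Omega_t)}\|_1\to0,\qquad |X_t(\Omega_t)|\to c/r. \tag{13}$$
Define
$$\Lambda(t,y)=\max_i\big(\ln u_i^0(y)+h_i(0)t\big),\qquad S_t=\{y:\Lambda(t,y)>0\}.$$
For large $t$, the set $S_t$ is a union of at most $nm$ arcs.

Suppose $0<w\le\varepsilon_0$ on $[0,s]$. Then (11) gives $\int_0^s|h_i(w)-h_i(0)|\le C$. By (2) and (4),
$$|\ln w(s,y)-\Lambda(s,y)|\le C(1+\sqrt s). \tag{14}$$
This also holds at $s=0$ whenever $u^0(y)>0$.

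Put $t_\pm=t\pm L\sqrt t$. We claim that, for a large fixed $L$ and all large $t$,
$$\Omega_{t_-}\subset S_t\subset\Omega_{t_+}.$$
Note that $\Lambda$ increases in $t$ at rate at least $2\eta$.

If $y\in\Omega_{t_-}$, apply (14) at the first time when $w\ge\varepsilon_0$. This gives $\Lambda(t,y)\ge\ln\varepsilon_0-C(1+\sqrt t)+2\eta L\sqrt t>0$.

If $y\in S_t\setminus\Omega_{t_+}$, then (12) and (14) give $\ln w(t_+,y)\ge2\eta L\sqrt t-C(1+\sqrt{2t})>\ln\varepsilon_0$, a contradiction. This proves the claim. By (12), $\Omega_t$ lies between the same two sets.

The interval $[T,2T]$ contains at least $\sqrt T/C_L$ disjoint windows $[t_-,t_+]$, whereas $\int_T^{2T}\beta=o(\sqrt T)$. So there is a sequence $t\to\infty$ along which $\int_{t_-}^{t_+}\beta\to0$.

Along this sequence, $J(t_\pm)/J(t)\to1$ uniformly. By (13), both $|X_t(\Omega_{t_+})|$ and $|X_t(\Omega_{t_-})|$ tend to $c/r$. Consequently
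$$\|u(t)-r1_{X_t(S_t)}\|_1\to0 .$$
Indicators of unions of at most $nm$ arcs form a compact subset of $L^1$. So the positive constant $c/r$ is an indicator function, and $c=r$.

**Data bounded below on their support.** The following facts are used in (c) and in Section 5. Assume (H′). Assume also that the data are segregated or that all $r_i$ are equal, and that $u^0$ is bounded away from zero on $\{u^0>0\}$.

Let $\rho=r_i$ on $\{u_i^0>0\}$ and $\rho=0$ on $\{u^0=0\}$. Put
$$\sigma=\rho\circ X_t^{-1},\qquad Y=\int_{\{\sigma>0\}}\Big(u\ln\frac u\sigma-u+\sigma\Big).$$
By Theorem 1 and (11), $u$ is bounded above and away from zero on $\{\sigma>0\}$, uniformly in time. Therefore
$$\mathcal E=Y-\int\sigma,\qquad Y\asymp R\asymp\|u-\sigma\|_2^2,\qquad |\hat\sigma(k)|^2\le C_k(D+R)\quad(k\ne0). \tag{15}$$
The constants depend on the data only through the upper and lower bounds for $u^0$ on $\{u^0>0\}$, since these also bound $\mathcal E(0)$ and hence $\int_0^\infty\beta^2$. As $R\to0$, we have $\|u-\sigma\|_2\to0$ and $\sigma\rightharpoonup c$.

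**Proof of (c).** The functions $\sigma(t)$ have a fixed number of jumps and take values in $\{0,r_1,\dots,r_n\}$. They are precompact in $L^1$. Hence $u\to c$ strongly, and $c=r_j$ for some $j$.

Now let all $r_i=r$, and suppose that $\{\sigma=0\}$ consists of $m$ arcs of total length $V(t)>0$. Then $\Phi:=\mathcal E+r=Y+rV\to0$.

Pick a point $x_j$ in each of these arcs, and let $p(x)=\prod_j|e^{2\pi ix}-e^{2\pi ix_j}|^2$. This trigonometric polynomial has degree $m$ and satisfies $0\le p\le4^m$. By Parseval, $\hat p(0)\ge1$. Also $p\le CV^2$ on $\{\sigma=0\}$. So for large $t$,
$$\frac V2\le\int_{\{\sigma=0\}}(\hat p(0)-p)\le C\sum_{0<|k|\le m}|\hat\sigma(k)|.$$
With (15), this gives $\Phi^2\le C(D+R)=-C\Phi'$. Hence $V\le C/t$.

Next, by (3), (15) and $a_k\ge0$,
$$Y'=-R-\int(u-\sigma)\,A*u\le-R-\int(u-\sigma)\,A*(\sigma-r)\le-Y/C+CV^2 .$$
Since $|V'|\le\beta V$ and $\beta\to0$, it follows that $Y/V^2$ is bounded. Thus $rV\le\|u-r\|_1\le CV$.

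Finally, $\beta\le A(0)\|u-r\|_1\le CV$. So $V'\ge-CV^2$, and $V\ge1/(Ct)$ for $t\geq 1$. ∎

## 5. Proof of Theorem 4

**Proof of (a).** Take $\varepsilon\le\varepsilon_0$, so that (15) holds with constants uniform over the data considered. Let $\ell(t)=|X_t(I)|$, and let $\omega(t)$ be the oscillation of $\ln J(t,\cdot)$ on $I$. Note that $\omega(0)=0$.

Suppose $\omega\le\ln2$ on $[0,T]$. Then $r_1|X_t(P)|\le r_2\ell/2$, so
$$q(t):=\int(r_2-\sigma)=r_2\ell-r_1|X_t(P)|\in[r_2\ell/2,\ r_2\ell].$$
The function $\Phi=\mathcal E+r_2=Y+q$ is nonnegative and nonincreasing on $[0,T]$, and $\Phi(0)\le C\varepsilon$. Hence
$$\ell\le C\varepsilon\ \text{ on }[0,T],\qquad \int_0^T(D+R)\le C\varepsilon .$$

The function $r_2-\sigma$ is bounded and supported in an arc of length $\ell$. So for small $\varepsilon$,
$$|\hat\sigma(1)|\ge q-C\ell^2\ge r_2\ell/4 .$$
By (15), $\ell^2\le C(D+R)$. Also $\|\partial_xg\|_\infty\le\|A'\|_\infty\|u-r_2\|_1\le C(\ell+\sqrt R)$. Therefore
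$$\omega(T)\le\int_0^T\ell\,\|\partial_xg\|_\infty\,dt\le C\int_0^T(D+R)\le C\varepsilon<\ln2 .$$
By continuity, these estimates hold for all $T$. Thus $\ell$ is square integrable and Lipschitz, so $\ell\to0$. Since $u_1$ is bounded and supported in $X_t(I)$, and $\|u-\sigma\|_2\to0$, the claim follows.

**Proof of (b) and (c).** Here $\sigma\ge r_2$, so $c\ge r_2$. Suppose that $c=r_2$, which is automatic in (b). Then
$$0\le\Phi:=\mathcal E+r_2\le Y\le CR\le-C\Phi',$$
so $\Phi$ decays exponentially. By (3), $\int_t^{t+1}(\beta+\sqrt R)\le C\Phi(t)^{1/2}$. Hence
$$\int_0^\infty(\beta+\sqrt R)\,dt<\infty. \tag{16}$$
Thus $J$ is bounded above and away from zero, and $X_t$ converges in $C^1$ to a diffeomorphism.

In (b), (15) and (16) give $\int_0^\infty\!\int|h_i(w)|\,dy\,dt<\infty$. By (2), $w_i(t,y)$ converges for almost every $y$, and the limit is positive almost everywhere on $\{u_i^0>0\}$. By dominated convergence $w_i$ converges in $L^1$, and so does $u_i=w_i\circ X_t^{-1}$.

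In (c), the lower bound on $J$ keeps $|\{\sigma=r_1\}|$ bounded away from zero. This contradicts $\int\sigma\to r_2$. Therefore $c>r_2$, and
$$\int u_1\to r_1\frac{c-r_2}{r_1-r_2}>0 .$$
For patch data, Theorem 3(c) forces $c=r_1$. Then $|\{\sigma=r_2\}|\to0$, and $(u_1,u_2)\to(r_1,0)$ in $L^1$. ∎

## 6. What remains open

Theorem 2 uses $K\in C^4$. The hypotheses of [3] imply this for $N\ge2$, but allow $C^3$ kernels for $N=1$. We also do not decide whether, for $N\ge2$, strong convergence holds for all data $r1_\Omega$ with $\Omega$ a smooth domain.
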